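\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\uu}{\mathfrak u}
\newcommand{\nn}{\mathfrak n}
\newcommand{\slinf}{\mathfrak{sl}(\infty)}
\newcommand{\oinf}{\mathfrak{o}(\infty)}
\newcommand{\spinf}{\mathfrak{sp}(\infty)}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sch}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\ee}{\mathsf e}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
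\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Koszul and non-Koszul categories of integrable modules]{Koszul and non-Koszul categories of integrable modules over finitary Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B65, 17B10, 16S37, 14M15}
\keywords{Koszul duality, finitary Lie algebras, large annihilator condition, Howe duality}

\begin{document}

\begin{abstract}
Let $\g$ be $\slinf$, $\oinf$ or $\spinf$, and let $\kk\subset\g$ be a block diagonal subalgebra with $e$ infinite blocks. We study all integrable $\g$-modules in which every vector is annihilated by a finite corank subalgebra of $\kk$. For $e=1$, those of finite length form the Koszul category of Dan-Cohen, Penkov and Serganova. For every $e$ we describe these modules by equivariant sheaves on products of $e$ Grassmannians, and we classify the simple ones. The category of finite length modules is a direct sum indexed by levels, and we prove that a summand is Koszul if and only if its level is zero. In level zero we compute all Ext groups between simple modules, show that the orthogonal and symplectic categories are equivalent, and show that the category for $\slinf$ is Koszul self-dual precisely when $e\le2$.
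\end{abstract}

\maketitle

\section{Introduction}

The integrable modules over the finitary Lie algebras $\g=\slinf$, $\oinf$, $\spinf$ form a very large category, which is far from semisimple. A successful way to single out tractable subcategories is to require that vectors have large annihilators. E.~Dan-Cohen, I.~Penkov and V.~Serganova \cite{DPS} introduced the category $\mathbb T_\g$ of finite length integrable modules in which every vector is annihilated by a finite corank subalgebra of $\g$. They showed that its objects are the finite length modules which are weight modules for all splitting Cartan subalgebras, and that its simple objects are the simple tensor modules studied in \cite{PStyr}. Their main theorem is that $\mathbb T_\g$ is Koszul. They also proved that $\mathbb T_{\slinf}$ is Koszul self-dual and that $\mathbb T_{\oinf}\simeq\mathbb T_{\spinf}$. Other approaches to these categories are due to S.~Sam and A.~Snowden \cite{SS} and to Serganova \cite{S1}, and Koszul analogues for Mackey Lie algebras appear in \cite{CP}.

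Many natural modules, starting with the Fock module, have large annihilators only in a block diagonal subalgebra $\kk\subset\g$. For $\g=\slinf$, C.~Hoyt, Penkov and Serganova \cite{HPS} studied such modules under the assumption that all simple constituents are tensor modules, and computed the socle filtrations of the injectives. P.~Zadunaisky \cite{Z} combined the annihilator condition with a highest weight condition and obtained highest weight categories. Particular tensor products involving Fock modules are analyzed in \cite{S2,PZ}. To our knowledge, when $\kk$ has more than one infinite block, the simple integrable modules with large annihilators in $\kk$ have not been classified, and the question of Koszulity has not been settled even for the category of \cite{HPS}.

In this paper $\g$ is any of the three Lie algebras and $\kk$ has any finite number $e$ of infinite blocks. We consider the category $\cC$ of \emph{all} integrable $\g$-modules with large annihilators in $\kk$, with no assumption on length, constituents or highest weights. Theorem~\ref{cartan} shows that $\cC$ is the category of modules which are weight modules for just two suitably chosen Cartan subalgebras. Theorem~\ref{equiv} identifies $\cC$ with a union of categories of equivariant quasi-coherent sheaves on products of $e$ Grassmannians. It follows that $\cC$ is locally noetherian, and we obtain the simple objects in Theorem~\ref{simples}. For $e=1$ this removes the finite length hypothesis from the description of absolute weight modules in \cite{DPS}.

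The category $\cT$ of finite length objects of $\cC$ is a direct sum of subcategories $\cT_\ell$. The \emph{level} $\ell$ runs over $\ZZ^e/\ZZ$ for $\slinf$ and over $\ZZ_2^e/\ZZ_2$ for $\oinf$, and it is always zero for $\spinf$. The summand $\cT_0$ equals $\mathbb T_\g$ when $e=1$, and it is the category of \cite{HPS} when $\g=\slinf$. Our main result, proved in Theorems~\ref{koszul} and~\ref{nonkoszul}, is that
\[
\cT_\ell\ \textit{is Koszul if and only if}\ \ell=0 .
\]
In particular, the whole category $\cT$ is Koszul exactly when $\g=\spinf$ or $e=1$.

We also determine how far the other two theorems of \cite{DPS} extend. The categories $\cT_0$ for $\oinf$ and $\spinf$ are equivalent for every $e$ (Theorem~\ref{osp}). For $\slinf$, the category $\cT_0$ is Koszul self-dual if and only if $e\le 2$ (Theorem~\ref{selfdual}).

Our main tool is skew Howe duality. Its use for infinite-dimensional classical groups and Lie algebras has a long history; see for instance \cite{O,W}. When $e=1$, our sheaves are representations of a parabolic subgroup, and we recover the description of $\mathbb T_\g$ by modules over a symmetric algebra given in \cite{SS}. That description is the model for Section~\ref{seckoszul}, and the use of transposition in Section~\ref{secalg} follows \cite{DPS,SS}.

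\section{Preliminaries}

We work over $\CC$. For a partition $\lambda$ we write $\lambda^\perp$ for its transpose, $\#\lambda$ for its number of parts, and $\Sch_\lambda$ for the Schur functor. Matrix units are denoted by $\ee_{ij}$.

Fix $e\ge1$ and put
\[
I=\ZZ_{>0}\times\{1,\dots,e\},\quad I_a=\ZZ_{>0}\times\{a\},\quad J_n=\{1,\dots,n\}\times\{1,\dots,e\}.
\]
The natural $\g$-module $V$ has a basis $\{v_i\}_{i\in I}$ for $\slinf$, and a hyperbolic basis $\{v_{\pm i}\}_{i\in I}$ for $\oinf$, $\spinf$. A subset $J\subset I$ determines a subspace $V_J\subset V$ and a subalgebra $\g_J\subset\g$ of the same type as $\g$. We set
\[
\g_n=\g_{J_n},\qquad \kk=\bigoplus_a\g_{I_a},\qquad \kk_n=\bigoplus_a\g_{I_a\setminus J_n}.
\]
A hat, as in $\hat\g_J$ or $\hat\kk_n$, means that each summand $\mathfrak{sl}$ is replaced by the finitary $\mathfrak{gl}$. It has no effect for $\oinf$, $\spinf$.

Let $\h\subset\g$ be the diagonal subalgebra. Its weights are sequences $\mu=(\mu_i)_{i\in I}$, taken up to an additive constant for $\slinf$. A Cartan subalgebra is \emph{splitting} if $\g$ is a weight module for it. A module is \emph{integrable} if every element of $\g$ acts locally finitely; equivalently, it is a sum of finite-dimensional $\g_n$-modules for each $n$. For any $\g$-module, the elements acting locally finitely form a subalgebra, the Fernando--Kac subalgebra (see \cite[Section 2]{DPS}).

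For $\mu\in\ZZ^I$, let $V(\mu)$ be the direct limit of the simple finite-dimensional $\g_n$-modules with extremal weight $\mu|_{J_n}$, along the embeddings which match the extremal vectors. It is a simple $\g$-module. The \emph{simple tensor modules} are the $V(\mu)$ with finitely supported $\mu$. We denote them by $V_\lambda$. For $\oinf$, $\spinf$, the partition $\lambda$ consists of the nonzero $|\mu_i|$. For $\slinf$, the pair $\lambda=(\lambda^1,\lambda^2)$ records the positive and the negative entries of $\mu$, and $|\lambda|=|\lambda^1|+|\lambda^2|$.

Following \cite{DPS}, we call a category \emph{Koszul} if it is the union of a chain of Serre subcategories, each equivalent to the category of finite-dimensional modules over a finite-dimensional Koszul algebra in the sense of \cite{BGS}. The \emph{Yoneda algebra} of a category is $\mathcal Y=\bigoplus\Ext^i(E,E')$, where $E,E'$ run over the simple objects. It is \emph{quadratic} if the map
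\[
T_{\mathcal Y_0}(\mathcal Y_1)\big/\big(\ker(\mathcal Y_1\otimes_{\mathcal Y_0}\mathcal Y_1\to\mathcal Y_2)\big)\longrightarrow\mathcal Y
\]
is bijective. This map is natural in $\mathcal Y$ and commutes with direct limits, so retracts and direct limits of quadratic algebras are quadratic. The Yoneda algebra of a finite-dimensional Koszul algebra is its quadratic dual, up to passing to the opposite algebra \cite[Theorem 2.10.1]{BGS}. Hence a Koszul category has a quadratic Yoneda algebra.

Finally we recall skew Howe duality. For $\slinf$ let $H=GL(W)$ with $\dim W=N$. For $\oinf$ and $\spinf$ let $H=O(W)$ and $H=Sp(W)$ respectively, with $\dim W=2p$. If $J\subset I$ is finite of cardinality $m\ge1$, then $F_J=\Lambda(W\otimes\CC^J)$ carries commuting actions of $\hat\g_J$ and $H$. For $\slinf$ these are the obvious ones. For $\oinf$, $\spinf$ they come from viewing $F_J$ as the spinor module of the orthogonal space $W\otimes V_J$. Thus $\mathfrak{gl}(\CC^J)$ acts in the obvious way with weights shifted by $-p$, and the remaining root vectors act by multiplication and contraction with the quadratic $H$-invariants.

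\begin{thm}[{\cite[Theorem 4.1.1 and Section 3.8.9]{H}; see also \cite{AR} and \cite[Proposition 3.7]{Pe}}]\label{howe}
The module $F_J$ is a direct sum of modules $V'\otimes W'$, and $V'\leftrightarrow W'$ is a bijection between the following two sets:
\begin{enumerate}
\item the simple finite-dimensional $\hat\g_J$-modules whose weights have integer coordinates in $[0,N]$ (for $\slinf$) or in $[-p,p]$ (otherwise);
\item the simple $H$-modules whose weights have coordinates in $[0,m]$ (for $\slinf$) or in $[-m,m]$ (otherwise).
\end{enumerate}
Let $\lambda$ be the highest weight of $V'$, and let $\eta$ be a highest weight of $W'$ for the identity component of $H$. For $\slinf$ one has $\lambda=\eta^\perp$. Otherwise $(\lambda_1,\dots,\lambda_{m-1},|\lambda_m|)$ is the transpose of $(m-|\eta_p|,m-\eta_{p-1},\dots,m-\eta_1)$.
\end{thm}

In particular, the image of $U(\hat\g_J)$ in $\End F_J$ is the semisimple algebra $\End_HF_J$.

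\section{The category $\cC$}

\begin{defn}
The category $\cC=\cC_{\g,\kk}$ consists of the integrable $\g$-modules $M$ with $M=\bigcup_nM^{\kk_n}$. Its full subcategory of finite length modules is denoted by $\cT$.
\end{defn}

\begin{thm}\label{cartan}
There is a splitting Cartan subalgebra $\h'$ such that the following conditions on an arbitrary $\g$-module $M$ are equivalent:
\begin{enumerate}
\item $M$ is a weight module for both $\h$ and $\h'$;
\item $M\in\cC$.
\end{enumerate}
If $e=1$, they hold if and only if $M$ is a weight module for every splitting Cartan subalgebra.
\end{thm}

\begin{proof}
Let $\Pi_1$ be the partition of $I$ into the pairs $\{(2j-1,a),(2j,a)\}$. Let $\Pi_2$ be the partition of $I$ into $J_1$ and the pairs $\{(2j,a),(2j+1,a)\}$. Denote by $\Sigma$ the set of roots of the subalgebras $\g_J$ with $J\in\Pi_1\cup\Pi_2$. The root spaces $\g^\alpha$, $\alpha\in\Sigma$, generate $\g$. If finitely many of them are discarded, the others generate a subalgebra containing some $\kk_n$.

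Let $G_J\subset GL(V_J)$ be the connected group with Lie algebra $\g_J$. Take $\gamma_s\in\prod_{J\in\Pi_s}G_J$ for $s=1,2$, and put $\gamma=\gamma_1\gamma_2$ and $\h'=\gamma\h\gamma^{-1}$. For $\alpha\in\Sigma$ with coroot $h_\alpha$, the $\g^\alpha$-component of $\gamma h_\alpha\gamma^{-1}$ is a regular function, defined over $\mathbb Q$, of finitely many factors of $\gamma_1,\gamma_2$. This function is nonzero: take one factor in $\exp\g^\alpha$ and all others equal to $1$. We choose the factors jointly generic over $\mathbb Q$. Then $\h'$ has a nonzero projection to $\g^\alpha$ for every $\alpha\in\Sigma$.

Assume (1). The Fernando--Kac subalgebra of $M$ contains $\h$ and $\h'$. Being $\h$-stable, it contains $\g^\alpha$ for all $\alpha\in\Sigma$, so $M$ is integrable. Let $v$ be an $\h$-weight vector of weight $\mu$. The space $\h'v$ is finite dimensional, so it has nonzero projections to only finitely many $\h$-weight spaces. For $\alpha\in\Sigma$, its projection to the weight space $\mu+\alpha$ is $\g^\alpha v$. Hence $\g^\alpha v=0$ for almost all $\alpha\in\Sigma$, and some $\kk_n$ annihilates $v$. This proves (2).

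Conversely, let $M\in\cC$. Any toral subalgebra $\mathfrak t$ which meets each $\kk_n$ in a subspace of finite codimension acts locally finitely on $M$. It acts semisimply because $M$ is integrable. This applies to $\h$, and also to $\h'$, since $\gamma\kk_{n+2}\gamma^{-1}\subset\kk_n$ for $n\ge1$. If $e=1$ it applies to every splitting Cartan subalgebra $\mathfrak t$. Indeed, the centralizer of $\g_n$ in $\mathfrak t$ has finite codimension in $\mathfrak t$, and for large $n$ the subalgebra $\kk_n$ has codimension at most one in the centralizer of $\g_n$ in $\g$.
\end{proof}

A single Cartan subalgebra never suffices, as Verma modules show.

We now define levels. A weight $\mu$ of a module in $\cC$ is the weight of a vector annihilated by some $\kk_n$, and $\mu_i-\mu_j\in\ZZ$ by integrability. For $\slinf$ it follows that there are integers $k_a$ and a representative $\mu\in\ZZ^I$ with $\mu_i=k_a$ for almost all $i\in I_a$. The class of $k=(k_1,\dots,k_e)$ in $\ZZ^e/\ZZ(1,\dots,1)$ is the \emph{level} of $\mu$. It does not change when a root is added to $\mu$.

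For $\oinf$, $\spinf$ the weights are finitely supported and integral. For $\spinf$ we declare the level to be zero. For $\oinf$ the groups $SO(V_{J_n})$ act on each $M\in\cC$. Given $v\in M^{\kk_n}$, choose reflections $r_a$ in vectors of $V_{I_a\setminus J_n}$ and put $\tau_{ab}v=r_ar_bv$. This is independent of the choices, because the finitary special orthogonal group of $V_{I_a\setminus J_n}$ fixes $v$. Taking $n$ large, we see that the $\tau_{ab}$ are $\g$-endomorphisms of $M$. They are commuting involutions with $\tau_{ab}\tau_{bc}=\tau_{ac}$. We say that $M$ has \emph{level} $\ell\in\ZZ_2^e/\ZZ_2(1,\dots,1)$ if $\tau_{ab}=(-1)^{\ell_a+\ell_b}$ for all $a,b$.

In all three cases we obtain decompositions $\cC=\prod_\ell\cC_\ell$ and $\cT=\bigoplus_\ell\cT_\ell$.

A \emph{window} for $\oinf$ or $\spinf$ is a space $W$ as in Theorem~\ref{howe} with $p\ge3$. We let $\cC^W\subset\cC$ consist of the modules whose weights satisfy $|\mu_i|\le p$, and we put $\chi=0$.

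A \emph{window} for $\slinf$ consists of a representative $k$ of a level $\ell$ and a space $W$ with $0<k_a<N=\dim W$ for all $a$. We normalize the weights of modules in $\cC_\ell$ by the condition that $\mu_i=k_a$ for almost all $i\in I_a$. This extends the action of $\g$ to $\hat\g$. We let $\cC^W\subset\cC_\ell$ consist of the modules whose weights satisfy $0\le\mu_i\le N$, and we let $\chi$ be the character of $\hat\kk$ equal to $k_a\operatorname{tr}$ on the $a$-th block.

In every case $\cC^W$ is a Serre subcategory of $\cC$, and $\hat\kk_n$ acts on $M^{\kk_n}$ by $\chi$. We put $\cC^W_\ell=\cC^W\cap\cC_\ell$ and $\cT^W_\ell=\cC^W\cap\cT_\ell$.

\begin{prop}\label{bounded}
Every finitely generated $M\in\cC_\ell$ lies in $\cC^W$ for some window $W$.
\end{prop}

\begin{proof}
We may assume that $M$ is generated by a weight vector $v\in M^{\kk_n}$. Fix $i\ne j$ in $J_n$, enlarging $n$ if necessary. Put $h=\ee_{ii}-\ee_{jj}$ for $\slinf$, and $h=\ee_{ii}-\ee_{-i,-i}$ otherwise. Let $\g^{>0}$ be the sum of the eigenspaces of $\operatorname{ad}h$ with positive eigenvalue. The group $K$ generated by the exponentials of the root vectors of $\kk_n$ acts on $M$, fixes $v$ and commutes with $h$.

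An element $x\in\g^{>0}$ is given by a scalar and a vector, together with a covector in the case of $\slinf$. The components of this vector and covector in each $I_a\setminus J_n$ can be moved into $J_{n+2}$ by $K$. So $x$ is $K$-conjugate to an element of $\g_{n+2}$. Since $U(\g^{>0})$ is spanned by the powers of elements of $\g^{>0}$, we get
\[
U(\g^{>0})v\subset\sum_{g\in K}g\,U(\g_{n+2})v .
\]
The space $U(\g_{n+2})v$ is finite dimensional, so $h$ has finitely many eigenvalues on the right-hand side. By the Poincar\'e--Birkhoff--Witt theorem, the eigenvalues of $h$ on $M$ are bounded above. The weights of $M$ are stable under the Weyl group. Hence all differences $\mu_{i'}-\mu_{j'}$ (for $\slinf$), or all $|\mu_{i'}|$ (otherwise), admit a common bound.
\end{proof}

\section{Equivariant sheaves and simple objects of $\cC$}

Fix a window $W$. For $\slinf$ let $\Gr_a$ be the Grassmannian of $k_a$-dimensional subspaces of $W$. Otherwise let $\Gr_a$ be the variety of all maximal isotropic subspaces of $W$. Put
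\[
X=\Gr_1\times\dots\times\Gr_e .
\]
For $\oinf$, the variety $X$ is the disjoint union of the $H$-stable subvarieties $X_\ell$ defined by
\[
p-\dim(U_a\cap U_b)\equiv\ell_a+\ell_b \pmod 2\quad\text{for all }a,b.
\]
In the other two cases we put $X_\ell=X$. A \emph{sheaf} will mean an $H$-equivariant quasi-coherent sheaf. Every sheaf is the union of its coherent subsheaves.

Let $F=F_{J_1}$, so that $F_{J_n}=F^{\otimes n}$. A point $x=(U_1,\dots,U_e)$ of $X$ determines a line $\delta_x\subset F$, namely the top exterior power of $\bigoplus_aU_a\otimes v_{(1,a)}$. These lines form a subbundle $\cL^{-1}\subset F\otimes\cO_X$ with $\cL$ very ample. We write $\delta$ for the corresponding invariant section of $F\otimes\cL$, which vanishes nowhere. Let $D_m\subset F^{\otimes m}$ be the span of the lines $\delta_x^{\otimes m}$. Note that $D_m$ consists of symmetric tensors.

\begin{lemma}\label{cartanpiece}
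For $m\ge1$, the subspace $D_m$ is the $\chi$-eigenspace of $\hat\kk\cap\hat\g_m$ in $F^{\otimes m}$, and $\Gamma(X,\cL^m)=D_m^*$.
\end{lemma}

\begin{proof}
All three spaces are tensor products over $a$, so we may assume $e=1$. The line $\delta_x^{\otimes m}$ is the top exterior power of $U_1\otimes\CC^m$. It lies in the $\chi$-eigenspace; for $\oinf$, $\spinf$ this uses $U_1^\perp=U_1$. That eigenspace is a simple $H$-module by Theorem~\ref{howe}, so it equals $D_m$. Next, $D_m^*$ embeds in $\Gamma(X,\cL^m)$, which is a simple $H$-module by the Borel--Weil theorem. (For $O(W)$ it is the sum of two non-isomorphic simple $SO(W)$-modules interchanged by $O(W)$.)
\end{proof}

Put $\cE_n=(F^{\otimes n})^*\otimes\cL^{-n}$. The section $\delta$ gives surjections $\cE_{n+1}\to\cE_n$. For a sheaf $\cM$ define
\[
\Phi_n(\cM)=\Hom(\cE_n,\cM)=\big(F^{\otimes n}\otimes\Gamma(X,\cM\otimes\cL^n)\big)^H,\qquad \Phi(\cM)=\varinjlim\Phi_n(\cM).
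\]
The transition maps $f\mapsto f\otimes\delta$ are injective and $\hat\g_n$-linear. By Lemma~\ref{cartanpiece}, $\hat\kk_n$ acts by $\chi$ on the image of $\Phi_n(\cM)$. Hence $\Phi(\cM)\in\cC^W$. The functor $\Phi$ commutes with direct limits. It is exact, by Serre's vanishing theorem for coherent sheaves and the reductivity of $H$.

We call a sheaf \emph{polynomial} if it is a quotient of a direct sum of sheaves $\cE_n$.

\begin{lemma}\label{poly}
A coherent sheaf $\cM$ is polynomial if and only if, for all large $n$, every simple $H$-submodule of $\Gamma(X,\cM\otimes\cL^n)$ occurs in $(F^{\otimes n})^*$. Subsheaves of polynomial sheaves are polynomial, and so are extensions of coherent polynomial sheaves.
\end{lemma}

\begin{proof}
The condition is sufficient because $\cM\otimes\cL^n$ is globally generated for large $n$. Conversely, suppose that $\cE_m^{\oplus j}$ surjects onto $\cM$. For large $n$, the module $\Gamma(X,\cM\otimes\cL^n)$ is then a quotient of $j$ copies of $(F^{\otimes m}\otimes D_{n-m})^*$, which is a quotient of $(F^{\otimes n})^*$. The last sentence follows for coherent sheaves from Serre vanishing, and for subsheaves in general by taking unions.
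\end{proof}

\begin{thm}\label{equiv}
The functor $\Phi$ is an equivalence from the category of polynomial sheaves on $X_\ell$ to $\cC^W_\ell$. Coherent sheaves correspond to finitely generated modules.
\end{thm}

\begin{proof}
We first show that
\begin{equation}\label{inv}
\Phi(\cM)^{\kk_n}=\Phi_n(\cM).
\end{equation}
Let $f\in\Phi_{n+m}(\cM)$ be annihilated by $\kk_n$. By Lemma~\ref{cartanpiece}, the element $f\otimes\delta$ lies in $F^{\otimes n}\otimes D_{m+1}\otimes\Gamma(X,\cM\otimes\cL^{n+m+1})$. So it is symmetric in the last $m+1$ factors $F$. Locally on $X$, trivialize $\cL$ and choose a frame of $F\otimes\cO_X$ containing $\delta$. In this frame the symmetry forces $f=f'\otimes\delta^{\otimes m}$ for a unique $f'$. By uniqueness, the local sections $f'$ glue to an element of $\Phi_n(\cM)$. This proves \eqref{inv}.

Next let $q_n\in\Phi(\cE_n)$ be the class of the identity of $\cE_n$. We claim that $q_n$ generates $\Phi(\cE_n)$, and that evaluation at $q_n$ is a bijection
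\begin{equation}\label{univ}
\Hom_\g(\Phi(\cE_n),M)\simeq M^{\kk_n}\qquad\text{for }M\in\cC^W.
\end{equation}
Let $m\ge1$ and $A=\End_H(F^{\otimes(n+m)})$. By Lemma~\ref{cartanpiece},
\[
\Phi_{n+m}(\cE_n)=\Hom_H(F^{\otimes n}\otimes D_m,F^{\otimes(n+m)}),
\]
and $q_n$ is the inclusion map. So this space is $A/\mathfrak a$, where $\mathfrak a$ is the annihilator of $F^{\otimes n}\otimes D_m$. That subspace is the common kernel of the operators $x-\chi(x)$ with $x\in\hat\kk_n\cap\hat\g_{n+m}$. A left ideal of the semisimple algebra $A$ is generated by an idempotent, so it is the annihilator of its common kernel. Hence these operators generate $\mathfrak a$. By Theorem~\ref{howe}, $U(\hat\g_{n+m})$ acts on $M$ through its quotient $A$. Thus every $v\in M^{\kk_n}$ determines a unique $\hat\g_{n+m}$-map $\Phi_{n+m}(\cE_n)\to M$ sending $q_n$ to $v$. Letting $m$ grow proves the claim.

By \eqref{inv} and \eqref{univ}, $\Phi$ induces a bijection $\Hom(\cE_n,\cM)\simeq\Hom_\g(\Phi(\cE_n),\Phi(\cM))$ for every sheaf $\cM$. By Lemma~\ref{poly}, every polynomial sheaf is the cokernel of a map between direct sums of sheaves $\cE_n$. As $\Phi$ is exact and preserves direct sums, it is fully faithful on polynomial sheaves. By \eqref{univ}, every $M\in\cC^W$ is the cokernel of a map between direct sums of modules $\Phi(\cE_n)$, so $M$ is in the image of $\Phi$. Coherent polynomial sheaves and finitely generated modules are the quotients of the corresponding finite sums.

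It remains to match the levels for $\oinf$. The operator $\tau_{ab}$ acts on $f\otimes\delta$ through the action of $r_ar_b\in SO(V_{J_1})$ on the lines $\delta_x$. Now $\delta_x$ is the line of pure spinors of the maximal isotropic subspace $\bigoplus_cU_c\otimes V_{\{(1,c)\}}$ of $W\otimes V_{J_1}$. Realize the spinor module $F$ instead as $\Lambda(U_a\otimes V_{J_1})$, with the tautological action of $SO(V_{J_1})$. There the lowest degree term of $\delta_x$ is the top exterior power of $\bigoplus_c(U_a\cap U_c)\otimes V_{\{(1,c)\}}$. So $r_ar_b$ acts by $(-1)^{p+\dim U_a\cap U_b}$, as required.
\end{proof}

\begin{cor}
Submodules of finitely generated modules in $\cC$ are finitely generated. If $e=1$, then every finitely generated module in $\cC$ has finite length. In particular, a module which is a weight module for all splitting Cartan subalgebras is a union of objects of $\mathbb T_\g$.
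\end{cor}

\begin{proof}
Use Proposition~\ref{bounded} and Theorems~\ref{cartan} and~\ref{equiv}. For $e=1$ the variety $X$ is homogeneous, so coherent sheaves have finite length.
\end{proof}

For $e\ge2$, cyclic modules may have infinite length. For example, take $\slinf$ with $e=N=2$. The nonzero submodules of $\Phi(\cO_X)$ correspond to the powers of the ideal of the diagonal in $\PP^1\times\PP^1$. This should be compared with the filtration on the product of a Fock module and its dual found in \cite{S2}.

A Borel subgroup of $H$ has exactly one fixed point in each connected component of $X$, and $H$ permutes the components of $X_\ell$ transitively. Hence $X_\ell$ contains a unique closed orbit $Z=H/P$, where $P$ is the stabilizer of a Borel fixed point $o=(U_1,\dots,U_e)$. Let $L$ be a Levi subgroup of $P$, and let $\uu$ be the nilradical of $\operatorname{Lie}P$. There are three cases.
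\begin{itemize}
\item For $\slinf$, the distinct $U_a$ form a partial flag. It is split by a decomposition $W=W_0\oplus\dots\oplus W_s$, with $W_0$ the smallest member of the flag. Then $L=\prod_jGL(W_j)$ and $\uu=\bigoplus_{i<j}W_i\otimes W_j^*$.
\item For $\oinf$, $\spinf$ and $\ell=0$, all $U_a$ equal one space $W_0$, and $L=GL(W_0)$. Here $\uu=\Lambda^2W_0$ for $\oinf$ and $\uu=S^2W_0$ for $\spinf$.
\item For $\oinf$ and $\ell\ne0$, the $U_a$ take two values, which meet in a space $W_0$ of dimension $p-1$. Then $L=GL(W_0)\times SO(2)$ and $\uu=(W_0\otimes\CC^2)\oplus\Lambda^2W_0$.
\end{itemize}
We call an $L$-module \emph{polynomial} if it is polynomial in $W_0$ and, for $\slinf$, also in $W_s^*$. Thus $\uu$ is polynomial. A simple $L$-module $E$ defines a homogeneous vector bundle on $Z$, and we denote this sheaf on $X_\ell$ by $E$ as well. In level zero we put
\[
E_\lambda=\Sch_{(\lambda^2)^\perp}W_0\otimes\Sch_{(\lambda^1)^\perp}W_1^*\quad\text{for }\slinf,\qquad E_\lambda=\Sch_{\lambda^\perp}W_0\quad\text{otherwise}.
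\]

\begin{thm}\label{simples}
The simple objects of $\cC^W_\ell$ are the pairwise non-isomorphic modules $\Phi(E)$, where $E$ is a simple polynomial $L$-module. Moreover:
\begin{enumerate}
\item For $\slinf$, the simple objects of $\cC$ are the modules $V(\mu)$ such that $\mu\in\ZZ^I$ is constant on a cofinite subset of each $I_a$.
\item For every $\g$, the simple objects of $\cC_0$ are the simple tensor modules, and $\Phi(E_\lambda)=V_\lambda$.
\item For $\oinf$ and $\ell\neq0$, the module $E$ is the product of some $\Sch_\kappa W_0$ with a character of $SO(2)$. The largest coordinate of a weight of $\Phi(E)$ is $\#\kappa+1$.
\end{enumerate}
\end{thm}

\begin{proof}
A simple sheaf $\cM$ is coherent, and its support contains $Z$. By Nakayama's lemma $\cI_Z\cM\ne\cM$, where $\cI_Z$ is the ideal of $Z$. So $\cI_Z\cM=0$, and $\cM$ is one of the sheaves $E$.

Let $\nu$ be the highest weight of $E^*$, and let $\omega$ be the weight of $\delta_o$. By the Borel--Weil theorem, for large $n$ the $H$-module $\Gamma(X,E\otimes\cL^n)^*$ is simple of highest weight $\nu+n\omega$. For $H=O(W)$, this is to be read as the module induced from the simple $SO(W)$-module of that highest weight. By Lemma~\ref{poly}, the sheaf $E$ is polynomial exactly when $\nu+n\omega$ satisfies the bounds of Theorem~\ref{howe}(2), with $m=en$, for large $n$.

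For $\slinf$ we have $\omega_t=\#\{a\mid k_a\ge t\}$. So the condition is that $\nu_t\le0$ for $t\le\min k_a$ and $\nu_t\ge0$ for $t>\max k_a$. This says that the $L$-module $E$ is polynomial. Choose $\mu\in\{0,\dots,N\}^I$, equal to $k_a$ almost everywhere on $I_a$, such that
\begin{equation}\label{munu}
\#\{i\in J_n\mid\mu_i\ge t\}=\nu_t+n\omega_t\qquad\text{for }1\le t\le N\text{ and large }n.
\end{equation}
By Theorem~\ref{howe}, $\Phi_n(E)$ is the simple $\hat\g_n$-module with extremal weight $\mu|_{J_n}$. A vector of this weight has weight $\mu|_{J_{n+1}}$ in $\Phi_{n+1}(E)$, so $\Phi(E)=V(\mu)$. Conversely, each such $\mu$ defines a weight $\nu$ by \eqref{munu}. Together with Proposition~\ref{bounded}, this proves (1) and the case $\slinf$ of (2).

For $\oinf$, $\spinf$ we have $\omega=(e,\dots,e)$ if $\ell=0$, and $\omega=(e,\dots,e,e')$ with $|e'|<e$ if $\ell\neq0$. So the condition is $\nu_1\le0$, which again says that $E$ is polynomial. Let $E$ be $\Sch_\kappa W_0$, times a character of $SO(2)$ if $\ell\ne0$. If $\ell=0$, Theorem~\ref{howe} shows that $\Phi_n(E)$ is simple of highest weight $\kappa^\perp$, and $\Phi(E)=V_{\kappa^\perp}$ follows as above. If $\ell\ne0$, it shows that the first coordinate of a highest weight of $\Phi_n(E)$ is the number of coordinates of $\nu+n\omega$ of absolute value less than $en$. This number is $\#\kappa+1$.
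\end{proof}

\section{Koszulity of $\cT_0$}\label{seckoszul}

In this section $\ell=0$. We write $U=W_0$, and for $\slinf$ we write $Q=W_1^*$. Thus $\uu$ is $U\otimes Q$, $\Lambda^2U$ or $S^2U$. Put $\nn=\uu^{\oplus e}$, and write $y_a(b)$ for the copy of $b\in\uu$ in the $a$-th summand.

Define an endomorphism $\theta$ of $\uu\otimes\uu$ as follows. For $\slinf$ it interchanges the two factors $U$. Otherwise it is the composite
\[
\uu\otimes\uu\hookrightarrow U^{\otimes4}\xrightarrow{(23)}U^{\otimes4}\twoheadrightarrow\uu\otimes\uu .
\]
Let $\cB=T(\nn)/(R)$ be the graded algebra with the relations
\begin{equation}\label{rel}
\begin{aligned}
{[y_a(b),y_{a'}(b')]}&=0&&\text{if }a=a'\text{ or }a,a'\ge2,\\
[y_1(b),y_a(b')]&=(y_ay_a)\big(\theta(b\otimes b')\big)&&\text{if }a\ge2 .
\end{aligned}
\end{equation}
Here $(y_ay_a)(b\otimes b')$ means $y_a(b)y_a(b')$.

\begin{prop}\label{Bmod}
The category $\cT_0^W$ is equivalent to the category of finite-dimensional polynomial $L$-modules with an $L$-equivariant action of $\cB$. The equivalence sends $V_\lambda$ to $E_\lambda$. Moreover $\cB\simeq S(\nn)$ as graded $L$-modules.
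\end{prop}

\begin{proof}
Projection to the first factor gives $X_0=H\times_PY^{e-1}$, where $Y$ is the component of the Grassmannian containing $U$. So finite length sheaves on $X_0$ are finite-dimensional modules over the local ring of $Y^{e-1}$ at $(U,\dots,U)$, with a compatible action of $P$.

A neighborhood of $U$ in $Y$ consists of the graphs of the maps $x\in\uu^*\subset\Hom(U,W/U)$. Let $y_a(b)$, for $a\ge2$, be the linear coordinate functions on the factor $\Gr_a$. They generate a polynomial ring $\cO$. For $b\in\uu$, the element $\exp b\in P$ acts by $x\mapsto x(1+bx)^{-1}$, so $b$ gives the vector field $-xbx$. Up to a nonzero constant, this vector field sends $y_a(b')$ to $(y_ay_a)(\theta(b\otimes b'))$. Absorb the constant into $b\mapsto y_1(b)$. Then \eqref{rel} is a presentation of the smash product $\cO\rtimes U(\uu)$, which gives the last assertion.

The center of $L$ contains a one-parameter subgroup acting on $\nn$ with positive weight. Hence $\nn$ acts nilpotently on every finite-dimensional equivariant $\cB$-module. Therefore the action of $\cO$ extends to the local ring, and the action of $\uu$ integrates to the unipotent radical of $P$. The proposition now follows from Lemma~\ref{poly} and Theorems~\ref{equiv} and~\ref{simples}.
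\end{proof}

\begin{lemma}\label{res}
The trivial $\cB$-module has an $L$-equivariant minimal free resolution with terms $\cB\otimes\Lambda^i\nn$.
\end{lemma}

\begin{proof}
The algebra $\cB$ is a free right $\cO$-module, and $\bar\cB=\cB\otimes_\cO\CC$ is the quotient algebra $S(\uu)$. The Koszul complex of $S(\uu)$ resolves $\CC$ by the $\cB$-modules $\bar\cB\otimes\Lambda^j\uu$. The Koszul complex of $\cO$ resolves $\bar\cB$ by the free modules $\cB\otimes\Lambda^{j'}(\uu^{\oplus(e-1)})$. We obtain an $L$-equivariant spectral sequence converging to $\operatorname{Tor}^\cB(\CC,\CC)$, with first page $\Lambda^j\uu\otimes\Lambda^{j'}(\uu^{\oplus(e-1)})$. This term has homological degree and internal degree both equal to $j+j'$. All differentials therefore vanish, and $\operatorname{Tor}_i^\cB(\CC,\CC)\simeq\Lambda^i\nn$. Since $L$ is reductive, the minimal resolution can be chosen equivariant.
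\end{proof}

Let $\cT_0^r\subset\cT_0$ be the Serre subcategory generated by the $V_\lambda$ with $|\lambda|\le r$. When $\dim U$ and $\dim Q$ are at least $r$, it lies in $\cT_0^W$ and corresponds to the $\cB$-modules of polynomial degree at most $r$. In the next theorem the window is taken large relative to $|\lambda|$ and $|\mu|$.

\begin{thm}\label{koszul}
For every $\g$ and every $e$, the following hold.
\begin{enumerate}
\item $\cT_0^r$ is equivalent to the category of finite-dimensional right modules over a finite-dimensional Koszul algebra $\cA^r$. Thus $\cT_0$ is Koszul.
\item $\Ext^i_{\cT_0}(V_\lambda,V_\mu)\simeq\Hom_L(\Lambda^i\nn\otimes E_\lambda,E_\mu)$.
\item $V_\mu$ has an injective hull $\tilde V_\mu$ in $\cT_0$. The multiplicity of $V_\lambda$ in the $i$-th layer of its socle filtration, counting from $i=0$, is $\dim\Hom_L(E_\mu,S^i\nn\otimes E_\lambda)$.
\end{enumerate}
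\end{thm}

\begin{proof}
For an equivariant $\cB$-module, taking the quotient by the part of polynomial degree greater than $r$ is an exact functor. Let $P_\lambda$ be the image of $\cB\otimes E_\lambda$ under this functor. Then $\Hom(P_\lambda,M)=\Hom_L(E_\lambda,M)$ for $M\in\cT_0^r$, so $P_\lambda$ is the projective cover of $E_\lambda$ in $\cT_0^r$. Put $\cA^r=\End\big(\bigoplus_{|\lambda|\le r}P_\lambda\big)$. Grade it by placing
\[
\Hom(P_\mu,P_\lambda)=\Hom_L(E_\mu,\cB\otimes E_\lambda)
\]
in degree $(|\mu|-|\lambda|)/2$. Its degree zero part is a product of copies of $\CC$.

Tensor the resolution of Lemma~\ref{res} with $E_\lambda$ and truncate. We get a projective resolution of $E_\lambda$ whose $i$-th term is a sum of modules $P_\mu$ with $|\mu|=|\lambda|+2i$. This resolution is linear, which proves (1). It also gives formula (2) in $\cT_0^r$. The formula does not depend on $r$, so it holds in $\cT_0$.

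The injective hull of $V_\mu$ in $\cT_0^r$ is dual to an indecomposable projective left $\cA^r$-module. Since $\cA^r$ is generated in degrees $0$ and $1$, the socle filtration of this hull is given by the grading. Its layers are as stated because $\cB\simeq S(\nn)$. They do not depend on $r\ge|\mu|$, so the hull is injective in $\cT_0$.
\end{proof}

For $\slinf$, part (3) recovers the socle filtrations computed in \cite{HPS}. By the dual Cauchy formula, part (2) reads
\[
\dim\Ext^i_{\cT_0}(V_\lambda,V_\mu)=\sum_{|\gamma_1|+\dots+|\gamma_e|=i}N^{\mu^1}_{\lambda^1,\gamma_1,\dots,\gamma_e}\,N^{\mu^2}_{\lambda^2,\gamma_1^\perp,\dots,\gamma_e^\perp},
\]
where the $N$'s are iterated Littlewood--Richardson coefficients.

\section{On the structure of $\cA^r$}\label{secalg}

The relations \eqref{rel} are natural in $U$ and $Q$. We may therefore regard $\cB$ as an algebra in the monoidal category of polynomial functors of $U$, or of $(U,Q)$. In these terms, $\cA^r$ is given by a quiver with vertices $\lambda$, $|\lambda|\le r$. The space of arrows from $\lambda$ to $\mu$ is $\Hom(E_\mu,\nn\otimes E_\lambda)$, and the space of relations is $\Hom(E_\mu,R\otimes E_\lambda)$. In particular $\cA^r$ does not depend on the window.

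\begin{thm}\label{osp}
For every $e$, the categories $\cT_0$ for $\oinf$ and for $\spinf$ are equivalent, with $V_\lambda$ corresponding to $V_{\lambda^\perp}$.
\end{thm}

\begin{proof}
Tensoring representations of symmetric groups with the sign character defines a monoidal autoequivalence of polynomial functors, which we call \emph{transposition}. It sends $\Sch_\lambda$ to $\Sch_{\lambda^\perp}$, and it multiplies the action of a permutation on $U^{\otimes n}$ by its sign. So it interchanges $\Lambda^2U$ and $S^2U$, preserves the flip $(13)(24)$ of $\uu\otimes\uu$, and changes the sign of $\theta$. After replacing $y_1$ by $-y_1$, it carries the relations \eqref{rel} for $\oinf$ to those for $\spinf$. This gives the equivalence on each $\cT_0^r$.

These equivalences can be made compatible. For each $r$, consider the endomorphism algebras of $\bigoplus_{|\lambda|\le r}\tilde V_\lambda$ in the two categories. Let $\mathrm{Iso}_r$ be the set of isomorphisms between them which match the idempotents according to $\lambda\mapsto\lambda^\perp$. It is a nonempty torsor under a linear algebraic group. The images of the restriction maps $\mathrm{Iso}_{r'}\to\mathrm{Iso}_r$ are cosets of closed subgroups, so they stabilize as $r'$ grows. Hence $\varprojlim\mathrm{Iso}_r$ is nonempty. An element of this limit gives the required equivalence.
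\end{proof}

Now let $\g=\slinf$. As in \cite{DPS}, we call $\cA^r$ \emph{Koszul self-dual} if it is isomorphic, as a graded algebra, to $((\cA^r)^!)^{\mathrm{opp}}$. The latter algebra has the same quiver as $\cA^r$, with dual spaces of arrows and orthogonal relations. So it arises from $T(\nn)/(R^\perp)$ in the same way that $\cA^r$ arises from $\cB$.

\begin{thm}\label{selfdual}
Let $\g=\slinf$. If $e\le2$, then $\cA^r$ is Koszul self-dual for all $r$. If $e\ge3$, then $\cA^r$ is not Koszul self-dual for any $r\ge4$.
\end{thm}

\begin{proof}
The functor $\uu\otimes\uu$ is a sum of four simple functors $\uu_{\sigma,\tau}$. Here $\sigma,\tau=\pm1$ are the eigenvalues of the interchange of the two factors $U$ and of the two factors $Q$. On $\uu_{\sigma,\tau}$, the flip acts by $\sigma\tau$ and $\theta$ acts by $\sigma$. Write $R=\bigoplus R_{\sigma,\tau}\otimes\uu_{\sigma,\tau}$ with $R_{\sigma,\tau}\subset\CC^e\otimes\CC^e$. By \eqref{rel},
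\[
R_{\sigma,\tau}=\begin{cases}S^2\CC^e&\text{if }\sigma\tau=-1,\\
\langle y_ay_{a'}-y_{a'}y_a,\ \ y_1y_a-y_ay_1-\sigma y_ay_a\mid a,a'\ge2\rangle&\text{if }\sigma\tau=1.\end{cases}
\]
Transposition in the variable $Q$ alone replaces $\tau$ by $-\tau$. For $e=1$ it carries $R^\perp$ to $R$; this is the self-duality of \cite{DPS}.

Let $e=2$, and let $\eta_1,\eta_2$ be the basis dual to $y_1,y_2$. After transposition in $Q$, the relations $R^\perp$ become
\[
\eta_1\eta_2-\eta_2\eta_1\ \ \text{if }\sigma\tau=1;\qquad
\eta_1\eta_1,\ \ \eta_1\eta_2+\eta_2\eta_1,\ \ \eta_2\eta_2+\sigma\eta_1\eta_2\ \ \text{if }\sigma\tau=-1.
\]
Choose bases of $U$ and $Q$, and write $y_{ij}$ and $u'_{ij}$ for the entries of $\eta_1$ and $\eta_2$. These relations then say that
\begin{equation}\label{dualrel}
[y_{ij},y_{kl}]=[u'_{ij},y_{kl}]=0,\qquad[u'_{ij},u'_{kl}]=y_{il}u'_{kj}-y_{kj}u'_{il}.
\end{equation}
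On the other hand, writing $u_{ij}$ and $y_{ij}$ for the entries of $y_1$ and $y_2$, the relations of $\cB$ are
\begin{equation}\label{origrel}
[y_{ij},y_{kl}]=[u_{ij},u_{kl}]=0,\qquad[u_{ij},y_{kl}]=y_{kj}y_{il}.
\end{equation}

On any $L$-module with equivariant operators $u_{ij}$ and commuting equivariant operators $y_{ij}$, define
\[
u'_{ij}=u_{ij}-\sum_my_{mj}\ee_{im},
\]
where $\ee_{im}\in\mathfrak{gl}(U)$ acts through $L$. This substitution is equivariant and invertible. Since $[\ee_{im},y_{kl}]=\delta_{mk}y_{il}$, we have $[u'_{ij},y_{kl}]=[u_{ij},y_{kl}]-y_{kj}y_{il}$. When this expression vanishes, we find
\[
[u'_{ij},u_{kl}]=[u_{ij},u_{kl}]-y_{kj}u'_{il},\qquad
\Big[u'_{ij},\sum_my_{ml}\ee_{km}\Big]=-y_{il}u'_{kj}.
\]
Subtracting shows that \eqref{dualrel} and \eqref{origrel} are equivalent. So the two categories of equivariant modules of degree at most $r$ are equivalent, and their basic algebras are isomorphic. The isomorphism is graded, because the degree of a path is determined by its endpoints.

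Finally let $e\ge3$ and $r\ge4$. A graded isomorphism would induce an automorphism of the quiver. The vertex $(0,0)$ is the only source with exactly one successor, so it is fixed. The relations from $(0,0)$ to the four vertices at distance two are the spaces $R_{\sigma,\tau}$, and those of the dual algebra are the spaces $R^\perp_{\sigma,\tau}$. Comparing dimensions, we see that a map of the form $g\otimes g'$ would carry $R_{1,1}$ to $(S^2\CC^e)^\perp=\Lambda^2(\CC^e)^*$.

View both spaces as systems of bilinear equations in $(s,t)\in\CC^e\times\CC^e$. The second system has a solution $t\ne0$ for every $s$. In the first, take $s$ with $s_2,s_3$ nonzero and distinct. The equations $s_at_{a'}=s_{a'}t_a$ give $t_a=cs_a$ for all $a\ge2$. The remaining equations give $cs_1-t_1=cs_2=cs_3$. Hence $c=0$ and $t=0$, a contradiction.
\end{proof}

The numerical consequence of self-duality survives for all $e$. Transposition in $Q$ interchanges $\Lambda^i\nn$ and $S^i\nn$. So by Theorem~\ref{koszul}, $\dim\Ext^i_{\cT_0}(V_\lambda,V_\mu)$ is the multiplicity of $V_{((\lambda^1)^\perp,\lambda^2)}$ in the $i$-th socle layer of $\tilde V_{((\mu^1)^\perp,\mu^2)}$.

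\section{Failure of Koszulity in nonzero level}

We first treat a model case, and then reduce to it.

\begin{prop}\label{model}
Let $\dim W=d+2\ge3$. The Yoneda algebra of the category of finite length $PGL(W)$-equivariant sheaves on $\PP(W)\times\PP(W^*)$ is not quadratic.
\end{prop}

\begin{proof}
We work with $GL(W)$-equivariant sheaves, among which those with trivial central character form a direct summand. Choose a basis $w_0,w_1,\dots,w_d,w_\infty$ of $W$. Then $L=T\times GL(d)$, where the two-dimensional torus $T$ rescales $w_0$ and $w_\infty$.

The $L$-stable line $z\mapsto([w_0],[w_\infty^*+zw_0^*])$ meets both $GL(W)$-orbits and is transversal to the incidence divisor $Z$. An element of $GL(W)$ carrying one point of this line to another is uniquely the product of an element of $T$ and an element fixing both $w_0$ and $w_\infty^*+zw_0^*$. Hence equivariant sheaves are the same as $T$-equivariant representations of the stabilizer of this vector and covector. The stabilizer is a smooth group scheme over $\CC[z]$. With $f=w_0-zw_\infty$, its Lie algebra $\mathfrak s$ has the $\CC[z]$-basis
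\[
\ee_{ij},\qquad x_i=f\otimes w_i^*,\qquad y_j=w_j\otimes w_\infty^*,\qquad c=f\otimes w_\infty^*\qquad(1\le i,j\le d).
\]
Apart from the action of $\mathfrak{gl}(d)$, the nonzero brackets are
\begin{equation}\label{brackets}
[x_i,y_j]=\delta_{ij}c+z\ee_{ji},\qquad[c,x_i]=-zx_i,\qquad[c,y_j]=zy_j .
\end{equation}
The torus $T$ gives a bigrading in which $x_i$ has bidegree $(1,0)$, $y_j$ has bidegree $(0,1)$, and $c,z$ have bidegree $(1,1)$. These elements act nilpotently on finite-dimensional graded modules, so the action of $\mathfrak s$ integrates. Thus our category is that of finite-dimensional $\CC[z]$-modules with compatible actions of $L$ and $\mathfrak s$.

Let $\mathbf x$ and $\mathbf y$ be the spans of the $x_i$ and the $y_j$, and put $\mathfrak m=\mathbf x\oplus\mathbf y\oplus\CC c\oplus\CC z$. Modulo $z$, the algebra $\mathfrak s$ is the semidirect sum of $\mathfrak{gl}(d)$ and the Heisenberg algebra $\mathbf x\oplus\mathbf y\oplus\CC c$. Resolve a simple module $E$ by the Chevalley--Eilenberg complex of this Heisenberg algebra. Then resolve each term by the two-term complex given by multiplication by $z$ on the module induced from $L$. After truncation in high degree, the induced modules become projective in our category. As in Lemma~\ref{res}, we get a spectral sequence converging to $\Ext^i(E,E')$, whose first page in total degree $i$ is $\Hom_L(\Lambda^i\mathfrak m\otimes E,E')$.

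The part of $\Lambda\mathfrak m$ of bidegree $(d+1,1)$ is $\Lambda^d\mathbf x\otimes\langle c,z\rangle$, and it lies in $\Lambda^{d+1}\mathfrak m$. The part of bidegree $(d+2,1)$ is zero. Therefore
\begin{equation}\label{extdim}
\dim\Ext^{d+1}(E,E\otimes\Lambda^d\mathbf x\otimes z)=2,
\end{equation}
and there are no Ext groups of bidegree $(d+2,1)$.

The groups $\Ext^1(E,E')$ have bidegree $(1,0)$, $(0,1)$ or $(1,1)$. In the last case $E'=E\otimes z$. In an extension of this kind $\mathbf x$ and $\mathbf y$ act by zero, while $c$ and $z$ act by scalar maps $\alpha,\beta\colon E\to E'$. The only constraint in \eqref{brackets} is that $\delta_{ij}\alpha+\beta\ee_{ji}=0$ on $E$. Hence
\begin{equation}\label{zarrow}
\dim\Ext^1(E,E\otimes z)=\begin{cases}1&\text{if }\dim E=1,\\0&\text{if }\dim E>1.\end{cases}
\end{equation}

Suppose $d\ge2$. Choose $E$ with trivial central character whose $GL(d)$-highest weight $\kappa$ satisfies $\kappa_1-\kappa_d>d$. A product of $d+1$ classes of degree one with total bidegree $(d+1,1)$ has $d$ factors of bidegree $(1,0)$ and one factor of bidegree $(1,1)$. If the product starts at $E$, then the latter factor starts at a constituent of $\mathbf x^{\otimes j}\otimes E$ for some $j\le d$. Such a constituent has dimension greater than one, so the product is zero by \eqref{zarrow}. By \eqref{extdim}, the Yoneda algebra is not generated in degree one.

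Suppose $d=1$. Then all simple modules are one-dimensional. From each of them start one arrow $\xi$ of bidegree $(1,0)$, one arrow of bidegree $(0,1)$, and one arrow $\zeta$ of bidegree $(1,1)$. Assume that the Yoneda algebra is quadratic. From any vertex, the only paths of length two and bidegree $(2,1)$ are $\xi\zeta$ and $\zeta\xi$. By \eqref{extdim} they are linearly independent. So among the paths $\xi\xi\zeta$, $\xi\zeta\xi$, $\zeta\xi\xi$ of length three and bidegree $(3,1)$, the only relations come from $\xi\xi$. Hence $\xi\zeta\xi\ne0$. This is impossible, since there are no Ext groups of bidegree $(3,1)$.
\end{proof}

Let $\mathcal G$ and $\mathcal G'$ be abelian categories whose objects have finite length. We call $\mathcal G'$ a \emph{retract} of $\mathcal G$ if there are exact functors $\iota\colon\mathcal G'\to\mathcal G$ and $\rho\colon\mathcal G\to\mathcal G'$ such that $\rho\iota\simeq\mathrm{id}$, the functor $\iota$ preserves simplicity, and $\rho$ annihilates the simple objects not in the image of $\iota$. Then the Yoneda algebra of $\mathcal G'$ is a retract of that of $\mathcal G$. So it is quadratic if the latter is.

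Draw an arrow $E\to E'$ between simple objects when $\Ext^1(E,E')\ne0$. A set $\Omega$ of simple objects is \emph{convex} if every path with both ends in $\Omega$ stays in $\Omega$.

\begin{lemma}\label{convex}
\begin{enumerate}
\item The Serre subcategory generated by a convex set is a retract.
\item If $E\to E'$ is an arrow in the category of sheaves on $X_\ell$, then $E'$ occurs in the $L$-module $\uu\otimes E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Sigma$ be a set of simple objects closed under successors. Each object $M$ has a unique subobject $M_\Sigma$ with all constituents in $\Sigma$ such that $M/M_\Sigma$ has none in $\Sigma$. The functor $M\mapsto M_\Sigma$ is exact. Take for $\Sigma$ the set of ends of paths starting in the convex set $\Omega$. Then $\Sigma\setminus\Omega$ is also closed under successors, and we put $\rho M=M_\Sigma/M_{\Sigma\setminus\Omega}$.

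(2) Consider a nonsplit extension of $E$ by $E'$. If $\cI_Z$ annihilates it, then it comes from a nonsplit $P$-module, and the action of $\uu$ gives a nonzero map $\uu\otimes E\to E'$. Otherwise we get a nonzero $L$-map from $E$ tensored with the conormal space of $Z$ at $o$ to $E'$. That conormal space lies in $T_o^*X=\bigoplus_aT^*_{U_a}\Gr_a$, and each summand is an $L$-submodule of $\uu$.
\end{proof}

\begin{thm}\label{nonkoszul}
If $\ell\ne0$, then the Yoneda algebra of $\cT_\ell$ is not quadratic. In particular, $\cT_\ell$ is not Koszul.
\end{thm}

\begin{proof}
Assume that the Yoneda algebra is quadratic. We pass to retracts until we reach Proposition~\ref{model}.

\emph{Step 1: shrinking the window.} By Lemma~\ref{convex}(2), an arrow can only add boxes to the Young diagrams attached to $W_0$ and, for $\slinf$, to $W_s^*$. By \eqref{munu} and Theorem~\ref{simples}(3), the simple objects lying in a given smaller window are those for which the numbers of rows of these diagrams satisfy given upper bounds. So they form a convex set. Every path in $\cT_\ell$ lies in some window. Hence each $\cT^W_\ell$ is a retract of $\cT_\ell$, and also of $\cT_\ell^{W^+}$ for every larger window $W^+$.

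\emph{Step 2: removing repeated factors.} Suppose that $U_a=U_b$ at the point $o$, with $a\neq b$. Let $X'$ be obtained from $X_\ell$ by omitting the factor $\Gr_b$. The projection $X_\ell\to X'$ and its diagonal section $X'\to X_\ell$ restrict to isomorphisms of the closed orbits. So both direct image functors are exact on finite length sheaves, and both send each simple sheaf $E$ to $E$. They exhibit the category attached to $X'$ as a retract of $\cT_\ell^W$. We may thus assume that the $U_a$ are pairwise distinct. For $\oinf$ this means $e=2$.

\emph{Step 3: reduction to $e=2$ for $\slinf$.} Let $k_1<\dots<k_e$ with $e\ge3$. Then $s=e$ and $U_3=W_0\oplus W_1\oplus W_2$. Let $\Omega$ be the set of simple $L$-modules which are polynomial in $W_0$ and $W_2^*$, and on which $GL(W_j)$ acts trivially for all $j\ge3$. Let $\phi$ be the one-parameter subgroup which fixes $U_3$ pointwise and acts on $W_j$ with weight $2-j$ for $j\ge3$. The $\phi$-weight of a summand $W_i\otimes W_j^*$ of $\uu$ is zero if $j\le2$ and positive otherwise. By Lemma~\ref{convex}(2), a path with both ends in $\Omega$ uses only summands with $j\le2$. So $\Omega$ is convex.

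Let $\cM$ be a finite length sheaf with constituents in $\Omega$. Let $X'\subset X$ be the smooth closed subvariety of points $(U'_1,\dots,U'_e)$ with $U'_1,U'_2\subset U'_3\subset\dots\subset U'_e$. The $\phi$-invariant part of $T_oX$ is tangent to $X'$, so $\phi$ has positive weights on the conormal space of $X'$ at $o$. The fiber of $\cI_{X'}\cM$ at $o$ is a quotient of the tensor product of this conormal space with the fiber of $\cM$. But $\phi$ acts trivially on the fiber at $o$ of every subsheaf of $\cM$. Hence $\cI_{X'}\cM=0$.

Now $X'=H\times_{P'}X''$, where $P'$ is the stabilizer of the flag $U_3\subset\dots\subset U_e$ and $X''=\Gr(k_1,U_3)\times\Gr(k_2,U_3)$. The kernel of $P'\to GL(U_3)$ acts trivially on $\cM|_{X''}$. Indeed, its Levi subgroup is reductive and acts trivially on the constituents, and its unipotent radical has positive $\phi$-weights. Thus the Serre subcategory generated by $\Omega$ is equivalent to the category of finite length polynomial $GL(U_3)$-equivariant sheaves on $X''$. This is the case $e=2$, with level $(k_1,k_2)$ and window $U_3$.

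\emph{Step 4: the case $e=2$.} By Step 1 we may take the smallest window. For $\slinf$ this gives $k=(1,d+1)$ and $\dim W=d+2$ with $d\ge1$, so $X=\PP(W)\times\PP(W^*)$. For $\oinf$ it gives $p=3$. Then $X_\ell$ consists of two copies of $\PP^3\times(\PP^3)^*$ interchanged by $O(6)$, and our sheaves are the $SO(6)$-equivariant sheaves on one copy.

In both cases $Z$ is a divisor, and the fiber of $\cO(-Z)$ at $o$ is $W_0\otimes W_2^*$ or $\Lambda^2W_0$ respectively. So the twists of the polynomial subcategory by $\cO(nZ)$ form an increasing chain of Serre subcategories which exhausts all finite length sheaves. The Yoneda algebra of all finite length sheaves is therefore quadratic. The same then holds for the direct summand on which the center of $GL(W)$, or of $SO(6)$, acts trivially. Since $SO(6)/\{\pm1\}=PGL(4)$, this contradicts Proposition~\ref{model} in both cases.
\end{proof}

\begin{cor}
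The category $\cT$ is Koszul if and only if $\g=\spinf$ or $e=1$. The categories $\cT$ for $\oinf$ and for $\spinf$ are equivalent if and only if $e=1$.
\end{cor}

\begin{proof}
Nonzero levels exist exactly when $\g\ne\spinf$ and $e\ge2$. Apply Theorems~\ref{koszul}, \ref{osp} and~\ref{nonkoszul}.
\end{proof}

\end{document}
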